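# Associative Rankin-Cohen Products for Jacobi Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rankin-Cohen brackets of elliptic modular forms add up to an associative product. We solve the corresponding existence and classification problem for Jacobi forms. We construct noncommutative associative products of Rankin-Cohen brackets in closed form, and we classify all associative products on scalar Jacobi forms, for every lattice index and every genus. For classical Jacobi forms, the products are parametrized by two planes and a Whitney umbrella. Up to rescaling, exactly one noncommutative product is compatible with the index-raising operators $U_l$, and this singles out a canonical bracket in each degree. We also characterize the pseudodifferential construction of Raum and Shepler by a shifted associativity law, and we quantize every covariant weight-raising Poisson bracket on vector-valued Siegel-Jacobi forms.

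## 1. Introduction

In 1994, Zagier [Z] recorded Eholzer's observation that the sum of the Rankin-Cohen brackets of elliptic modular forms is associative. Cohen, Manin, and Zagier [CMZ] obtained a one-parameter family of such products by composing pseudodifferential operators. Yao [Y] proved that this family contains every product with the same first bracket. Thus modular forms have a deformation quantization, and associativity governs the normalization of their brackets.

For Jacobi forms, more than a normalization is at stake. Böcherer [B] showed that the $\nu$-th brackets generically span a space of dimension $1+\lfloor\nu/2\rfloor$; see Choie [C] and Choie and Eholzer [CE] for constructions. Raum and Shepler [RS] asked which of these brackets are canonical, and they derived a family from pseudodifferential operators in the elliptic variable. Their brackets are not associative for any fixed value of their parameter (see Remark 7.4). Choie, Dumas, Martin, and Royer [CDMR] did construct associative deformations, but on weak Jacobi forms of even weight, and from derivations that are not covariant under the real Jacobi group. To our knowledge, no noncommutative associative product of covariant brackets was known for Jacobi forms.

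We show that such products exist and we find all of them. We call a sum of Rankin-Cohen brackets a *Rankin-Cohen product* if it begins with pointwise multiplication and is associative as an operation on holomorphic functions. The coefficients may depend in any way on the weights and indices.

### 1.1. A noncommutative product

Consider first classical Jacobi forms, with $\partial_\tau=q\frac{\partial}{\partial q}$, $\partial_z=\zeta\frac{\partial}{\partial\zeta}$, and heat operator $\mathbb L_m=m\partial_\tau-\frac14\partial_z^2$. Fix $a\in\mathbb C$. For $\phi\in J_{k,m}$, set
$$
\Upsilon\phi=\sum_{j\ge0}\frac{(m^2/3+a)^j}{j!\,(k-\frac12)_j}\ \mathbb L_m^j\phi\ w^{k+2j}.
$$

**Theorem** (see Theorem 4.2). *The equation*
$$
(\Upsilon\phi)(\tau,z+m'w,w)\ (\Upsilon\phi')(\tau,z-mw,w)=\sum_{\nu\ge0}\big(\Upsilon[\phi,\phi']_\nu\big)(\tau,z,w)
$$
*defines Rankin-Cohen brackets $J_{k,m}\times J_{k',m'}\to J_{k+k'+\nu,\,m+m'}$ whose sum is associative. The first is the Eichler-Zagier bracket $m'\phi_z\phi'-m\phi\phi'_z$.*

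The geometry behind this product is translation on the universal elliptic curve (see Remark 4.4).

### 1.2. The classification

Now let $L$ be any even positive definite lattice of rank $n\ge1$, and let $V=L\otimes\mathbb C$. We consider all indices $L(m)$ with $m\ge1$ and all weights $k\ge k_0$, for a fixed integer $k_0>n/2$.

**Theorem 6.1.** *Rankin-Cohen products correspond bijectively to the following tuples $(t,b,A,a)$, where $t,b\in V$, $a\in\mathbb C$, and $A$ is a symmetric endomorphism of $V$:*

- *(I) $t\ne0$, $b=0$, $A^2=0$, and $At=0$;*
- *(II) $t=b=0$, and $A^2$ is a scalar;*
- *(III) $t=0$, $b\ne0$, $A=\sigma\big((b,b)+b\otimes b\big)$, and $a=-\sigma^2Q(b)$ for some $\sigma\in\mathbb C$.*

*The product is noncommutative exactly in case (I).*

In rank one, these tuples form two planes and a Whitney umbrella. The noncommutative products are then exactly the rescalings of those in Subsection 1.1. Only $a=0$ is compatible with the operators $U_l\phi=\phi(\tau,lz)$. This gives an axiomatic answer to the question of Raum and Shepler (see Corollary 6.3).

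### 1.3. Pseudodifferential operators

The brackets of [RS] obey a weaker law, in which the parameter is shifted by the index of the middle factor. In Theorem 7.2 we show that every system of brackets obeying this law is pulled back either from pointwise multiplication or from the composition of pseudodifferential operators. In the second case, we list all possible actions of the Jacobi Lie algebra.

### 1.4. Higher genus

In genus $g\ge2$, we work in weights at least $g+n/2$. For vector-valued forms, we determine the covariant Poisson brackets that raise the weight, and we extend each to a Rankin-Cohen product (Theorem 8.2). We do not classify these extensions. For scalar forms we again obtain a complete list (Theorem 8.3). In genus two every product is commutative, and in genus at least three only pointwise multiplication remains.

### 1.5. Methods

We deform the multiplication and the Lie algebra action at the same time. Every deformed action is isomorphic to the original one in exactly one way, so nothing is lost. This freedom lets us bring the multiplication into a normal form, after which the action is determined by finitely many constants.

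Several ingredients are classical. Transporting a product along an equivariant lift is the idea of [CMZ]. The series $\Upsilon$ is the Cohen-Kuznetsov lift with the heat operator in place of the derivative, a substitution due to Choie [C]. We separate the Heisenberg action from the modular action as in Berndt and Schmidt [BS]. The multiplication in our normal form is a Moyal product, and we reach it using a version of the Hochschild-Kostant-Rosenberg theorem [HKR].

### 1.6. Outline

Section 2 fixes the setting, and Section 3 constructs the equivariant lift. We give the noncommutative products explicitly in Section 4. We establish normal forms in Section 5 and complete the classification in Section 6. Section 7 treats pseudodifferential operators, and Section 8 treats higher genus. Appendix A contains the cohomology computation.

### 1.7. Notation

We extend the bilinear form $(\ ,\ )$ of $L$ to $V$ and set $Q(z)=\frac12(z,z)$. Classical Jacobi forms correspond to $L=\mathbb Z$ and $Q(z)=z^2$. We fix an orthonormal basis $e_i$ of $V$, with coordinates $z_i$. We write $\partial_v$ for the derivative in $z$ along $v$, and $b\otimes b$ for the map $v\mapsto(b,v)b$. Finally, $(x)_j=x(x+1)\cdots(x+j-1)$.

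## 2. Jacobi forms and Rankin-Cohen products

### 2.1. Jacobi forms

The real Jacobi group $G$ is connected. Its slash action $|_{k,m}$ on holomorphic functions on $\mathbb H\times V$ is generated by the operators that send $\phi$ to
$$
(c\tau+d)^{-k}e^{-2\pi i\frac{mcQ(z)}{c\tau+d}}\phi\Big(\tfrac{a\tau+b}{c\tau+d},\tfrac z{c\tau+d}\Big),\qquad
e^{2\pi im(Q(\lambda)\tau+(\lambda,z))}\phi(\tau,z+\lambda\tau),\qquad \phi(\tau,z+\lambda),
$$
for matrices in $\mathrm{SL}_2(\mathbb R)$ and $\lambda\in L\otimes\mathbb R$. The space $J_{k,m}$ consists of the functions that are fixed by $\mathrm{SL}_2(\mathbb Z)$ and by all $\lambda\in L$, and whose Fourier terms $e^{2\pi i(l\tau+(r,z))}$ satisfy $l\ge0$ and $Q(r)\le ml$; see [EZ]. For $m>0$, this space vanishes unless $k\ge n/2$.

From now on we multiply both variables by $2\pi i$ and keep the names $\tau,z$. We write $\mathcal O$ for the ring of holomorphic functions. The heat operator is $\mathbb L_m=m\partial_\tau-\frac12\sum_i\partial_{e_i}^2$.

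### 2.2. Power series and the Lie algebra action

Fix an integer $k_0>n/2$. We record the weight as the exponent of a variable $w$, and set
$$
\mathcal A=\bigoplus_{m\ge1}\mathcal A_m,\qquad \mathcal A_m=w^{k_0}\mathcal O[[w]].
$$
Let $\mu_0:\mathcal A_m\times\mathcal A_{m'}\to\mathcal A_{m+m'}$ be pointwise multiplication. Let $K=w\partial_w$, and let $M$ act on $\mathcal A_m$ by $m$.

A *vector field* is a combination of $\partial_\tau,\partial_v,K,M$ with coefficients in $\mathbb C[\tau,z,w]$. We write $\langle X\tau,Xz,Xw;\,p\rangle$ for the vector field $X$ with these values on the coordinates and with coefficient $p$ of $M$. The complexified Lie algebra $\mathfrak g$ of $G$ acts on $\mathcal A$ by $\partial_\tau$, $\partial_v$, $M$, and
$$
H=\langle2\tau,z,w;0\rangle,\qquad f_v=\langle0,\tau v,0;(v,z)\rangle,\qquad F=\langle\tau^2,\tau z,\tau w;Q(z)\rangle .
$$
The operators $f_v$ and $F$ commute with each other and with $M$, and
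$$
\begin{aligned}
[\partial_\tau,f_v]&=\partial_v,&[\partial_u,f_v]&=(u,v)M,&[H,f_v]&=f_v,\\
[\partial_\tau,F]&=H,&[\partial_v,F]&=f_v,&[H,F]&=2F.
\end{aligned}\tag{2.1}
$$

### 2.3. Constant operators

Give $\partial_\tau$ weight $2$, each $\partial_v$ weight $1$, and $K$ and $M$ weight $0$. A multilinear operator on $\mathcal A$ is *constant of degree $d$* if it adds indices and has the form $\sum_{j\ge0}P_j$, where
$$
P_j(\phi_1w^{k_1},\dots,\phi_rw^{k_r})=w^{j+k_1+\dots+k_r}\,p_j(\phi_1,\dots,\phi_r).
$$
Here $p_j$ is a multidifferential operator of total weight $j-d$ with constant coefficients. These coefficients are arbitrary functions of the weights and indices of the arguments. We call $P_j$ the term of *order* $j$, and we write $O(w^j)$ for terms of order at least $j$.

A linear operator $D$ acts on a bilinear operator $\pi$ by
$$
(D\cdot\pi)(\Phi,\Psi)=D\pi(\Phi,\Psi)-\pi(D\Phi,\Psi)-\pi(\Phi,D\Psi).
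$$
We say that $D$ *kills* $\pi$ if $D\cdot\pi=0$. In that case $D$ kills the symmetric and the skew part of $\pi$ separately.

For vector fields, put $(X\otimes Y)(\Phi,\Psi)=X\Phi\cdot Y\Psi$ and $X\wedge Y=X\otimes Y-Y\otimes X$. If $D$ is also a vector field, then
$$
D\cdot(X\otimes Y)=[D,X]\otimes Y+X\otimes[D,Y].
$$

### 2.4. Rankin-Cohen products

As in [B, RS], a $\nu$-th *Rankin-Cohen bracket* is a bidifferential operator with constant coefficients that intertwines $|_{k,m}\otimes|_{k',m'}$ with $|_{k+k'+\nu,\,m+m'}$ for the whole group $G$. It takes Jacobi forms to Jacobi forms, since the condition on $(l,r,m)$ is closed under addition.

**Definition 2.1.** A *Rankin-Cohen product* is a choice of brackets $[\ ,\ ]_\nu$ for all $\nu\ge0$, $k,k'\ge k_0$, and $m,m'\ge1$, such that $[\phi,\phi']_0=\phi\phi'$ and
$$
\phi w^k*\phi'w^{k'}=\sum_{\nu\ge0}[\phi,\phi']_\nu\,w^{k+k'+\nu}
$$
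is associative on $\mathcal A$.

We call any associative constant bilinear operator $\mu=\mu_0+O(w)$ of degree $0$ a *deformation*. Deformations are killed by $\partial_\tau,\partial_v,M,H$. Since $G$ is connected, Rankin-Cohen products are exactly the deformations that are also killed by $F$ and all $f_v$.

To *rescale* a product is to multiply each $[\ ,\ ]_\nu$ by the $\nu$-th power of a fixed nonzero constant.

## 3. An equivariant lift for deformed actions

### 3.1. Models

**Definition 3.1.** A *deformed action* is a family of mutually commuting operators
$$
\tilde f_v=f_v+\alpha_v,\qquad \tilde F=F+\alpha_z+\beta .
$$
Here $\alpha_v$ is constant of degree $1$ and linear in $v$, $\alpha_z=\sum_iz_i\alpha_{e_i}$, and $\beta$ is constant of degree $2$. A *model* is a deformation together with a deformed action that kills it. A *gauge transformation* is a constant linear operator $1+O(w)$ of degree $0$.

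The prescribed form of $\tilde f_v$ and $\tilde F$ says exactly that they satisfy (2.1). Together with the unchanged operators $\partial_\tau,\partial_v,M,H$, they therefore define an action of $\mathfrak g$. Gauge transformations commute with the unchanged operators, so they act on models by conjugation.

### 3.2. The lift

**Theorem 3.2.** *For each deformed action, there is a unique gauge transformation $\Upsilon$ with $\Upsilon f_v=\tilde f_v\Upsilon$ and $\Upsilon F=\tilde F\Upsilon$.*

*Proof.* Let $\mathcal P=\mathbb C[\tau,z]w^k\subset\mathcal A_m$. Direct computation gives
$$
F^\flat:=F-\frac1{2m}\sum_if_{e_i}^2=\frac{\tau^2}m\,\mathbb L_m+\tau\Big(K-\frac n2\Big).\tag{3.1}
$$
Hence $(F^\flat)^jw^k=(k-\frac n2)_j\,\tau^jw^k\ne0$. Also, $f_{e_i}$ is multiplication by $mz_i$ plus an operator that lowers the degree in $z$. So $\mathcal P$ is freely generated by $w^k$ over $\mathbb C[f_{e_1},\dots,f_{e_n},F]$. The vector $w^k$ is annihilated by all derivatives and is an eigenvector of $H$ and $M$. Thus $\mathcal P$ is the $\mathfrak g$-module induced from the line $\mathbb Cw^k$.

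The vector $w^k$ has the same properties for the deformed action. Hence there is a unique $\mathfrak g$-homomorphism $\Upsilon$ that fixes $w^k$ and maps $\mathcal P$ to $w^k\mathbb C[\tau,z][[w]]$ with the deformed action. It is the identity modulo $w^{k+1}$, since the two actions agree in order zero.

The term of order $j$ of $\Upsilon$ commutes with all derivatives, so it is a power series in them. It commutes with $H$, so it is homogeneous of weight $j$. Letting $k$ and $m$ vary, we obtain a gauge transformation.

In each order, the intertwining relations are identities between differential operators. They hold on polynomials, and therefore on $\mathcal O$. Uniqueness follows because every gauge transformation fixes $w^k$. ∎

Thus each gauge equivalence class of models contains exactly one model whose action is undeformed.

**Corollary 3.3.** *The formula $\Phi*\Psi=\Upsilon^{-1}\mu(\Upsilon\Phi,\Upsilon\Psi)$ gives a bijection from gauge equivalence classes of models to Rankin-Cohen products.*

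## 4. Noncommutative products from translations

### 4.1. Translating the elliptic variable

For $t\in V$, $\Phi\in\mathcal A_m$, and $\Psi\in\mathcal A_{m'}$, define
$$
\mu_t(\Phi,\Psi)=\Phi(\tau,z+m'wt,w)\ \Psi(\tau,z-mwt,w).
$$
This is the Moyal product of the commuting derivations $w\partial_t$ and $M$, so it is a deformation. Its terms of even order are symmetric and its terms of odd order are skew. The term of order one is $\pi_t=w\partial_t\wedge M$.

**Lemma 4.1.** *The product $\mu_t$ is killed by every vector field that commutes with $w\partial_t$, by each $f_v$, and by $F_t:=F+\frac13Q(t)M^3w^2$.*

*Proof.* The first claim holds because such a vector field is a derivation of $\mu_0$ commuting with both $w\partial_t$ and $M$. It applies to $f_v-(v,z)M$ and to $F-Q(z)M$. The remaining multiplication operators are handled by the identities
$$
\begin{aligned}
m\,(v,z+m'wt)+m'(v,z-mwt)&=(m+m')(v,z),\\
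m\,Q(z+m'wt)+m'Q(z-mwt)&=(m+m')Q(z)+mm'(m+m')Q(t)w^2,
\end{aligned}
$$
together with $3mm'(m+m')=(m+m')^3-m^3-m'^3$. ∎

### 4.2. The brackets in closed form

Fix $t\in V$ and $a\in\mathbb C$. Put $h(m)=\frac13Q(t)m^2+a$ and
$$
P_r(\phi,\phi')=\sum_{s=0}^r\binom rs\,m'^{\,s}(-m)^{r-s}\ \partial_t^s\phi\ \partial_t^{r-s}\phi' .
$$
We abbreviate $\kappa=k-\frac n2$, $\kappa'=k'-\frac n2$, and $\kappa''=k+k'-\frac n2$.

**Theorem 4.2.** *The brackets*
$$
[\phi,\phi']_\nu=\sum_{r+2(i+i'+j)=\nu}
\frac{h(m)^i\,h(m')^{i'}\,\big(-h(m+m')\big)^j}{r!\,i!\,i'!\,j!\ (\kappa)_i\,(\kappa')_{i'}\,(\kappa''+\nu-j-1)_j}\
\mathbb L_{m+m'}^j\,P_r\big(\mathbb L_m^i\phi,\ \mathbb L_{m'}^{i'}\phi'\big)
$$
*define a Rankin-Cohen product $*_{t,a}$, which is noncommutative for $t\ne0$. It extends to an associative product on $\bigoplus_{m\ge0}\prod_kJ_{k,m}w^k$ in which elliptic modular forms are central. Here we omit the singular weight $k=n/2$ when $m>0$, and we omit all terms containing a positive power of $\mathbb L_0$.*

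*Proof.* By Lemma 4.1, the operators $f_v$ and $F_t+aw^2M$ kill $\mu_t$. They commute, so they define a model. On $\mathcal A_m$, the second operator is $F+\theta w^2$ with $\theta=m\,h(m)$.

We compute the lift. The operator $D=\mathbb L_m/m$ commutes with each $f_v$, and $[D,\tau]=1$. Set $T_j(\phi w^k)=D^j\phi\,w^{k+2j}$. By (3.1), on terms of weight $k$,
$$
T_jF-FT_j=j(\kappa+j-1)\,w^2\,T_{j-1}.
$$
Define operators on terms of weight $k$ by
$$
\Upsilon=\sum_{j\ge0}\frac{\theta^j}{j!\,(\kappa)_j}\,T_j,\qquad
\Upsilon'=\sum_{j\ge0}\frac{(-\theta)^j}{j!\,(\kappa+j-1)_j}\,T_j .
$$
Comparing coefficients gives $\Upsilon F=(F+\theta w^2)\Upsilon$ and $\Upsilon'(F+\theta w^2)=F\Upsilon'$. In the second identity, note that multiplication by $w^2$ raises $\kappa$ by $2$. Uniqueness in Theorem 3.2 now gives $\Upsilon'=\Upsilon^{-1}$. Expanding $\Upsilon'\mu_t(\Upsilon\,\cdot\,,\Upsilon\,\cdot\,)$ yields the stated formula. In particular $[\ ,\ ]_1=P_1$, which is skew, and nonzero for $t\ne0$.

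For the last claim, take the least admissible $k_0$. Adjoin the space $\mathcal A_0$ of power series in $w$ whose coefficients do not depend on $z$. Lemma 4.1 still holds. On $\mathcal A_0$ the action is undeformed, so we take $\Upsilon=1$ there. Finally, $\mathcal A_0$ is central for $\mu_t$. ∎

**Example 4.3.** For classical Jacobi forms, with $t=1$ and $a=0$,
$$
[\phi,\phi']_2=\frac12P_2(\phi,\phi')+\frac{m^2}{3\kappa}(\mathbb L_m\phi)\phi'+\frac{m'^2}{3\kappa'}\,\phi\,\mathbb L_{m'}\phi'-\frac{(m+m')^2}{3\kappa''}\,\mathbb L_{m+m'}(\phi\phi').
$$
When $n$ is odd, no denominator vanishes at any integral weight. Theorem 4.2 then holds for Laurent series in $w$, and it applies equally to weak, weakly holomorphic, and meromorphic Jacobi forms.

For instance, the weak forms $\phi_{-2,1}$ and $\phi_{0,1}$ have $q^0$-terms $u$ and $u+12$, where $u=\zeta-2+\zeta^{-1}$. The $q^0$-term of $[\phi_{-2,1},\phi_{-2,1}]_2$ is
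$$
-2u+\tfrac1{15}(u^2+2u)-\tfrac8{27}(u^2+3u)=-\tfrac{31}{135}\,u(u+12),
$$
so this bracket equals $-\frac{31}{135}\,\phi_{-2,1}\phi_{0,1}$.

**Remark 4.4.** For $\phi\in J_{k,m}$, the lift multiplies the Fourier coefficients of $q^l$ by factors of size at most $\exp O(|w|\sqrt l)$. So $\Phi=\Upsilon(\phi w^k)$ converges for all $w$. For fixed $(\tau,w)$, it is a theta function of index $m$ on the abelian variety over $\tau$. Setting $\Phi^\sharp(z)=\Phi(z-(m-1)wt)$, we find
$$
\mu_t(\Phi,\Psi)^\sharp(z)=\Phi^\sharp(z)\,\Psi^\sharp(z-2mwt).
$$
This is multiplication in the twisted homogeneous coordinate ring [ATV, AV] for translation by $-2wt$. Thus $*_{t,a}$ expands these rings, in terms of Jacobi forms, around the trivial translation. See [CKS] for modular properties of the related Sklyanin algebras.

## 5. Normal forms

### 5.1. The multiplication

Let $\mathfrak a$ be the span of $K$, $M$, $\partial_\tau$, and the $\partial_v$. We prove the next lemma in Appendix A.

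**Lemma 5.1.**

1. *A constant linear operator of pure order $j$ that kills $\mu_0$ lies in $w^j\mathfrak a$.*
2. *Suppose two deformations satisfy $\mu'=\mu+O(w^j)$ with $j\ge1$. Then some gauge transformation $1+O(w^j)$ carries $\mu'$ to $\mu+w^j\pi+O(w^{j+1})$, where $\pi\in\Lambda^2\mathfrak a$ has weight $j$.*

**Proposition 5.2.** *Every model is gauge equivalent to one with multiplication $\mu_t$, for a unique $t\in V$.*

*Proof.* Gauge transformations do not change the skew part of the term of order one, so $t$ is unique. The space $\Lambda^2\mathfrak a$ has no elements of weight greater than $3$. By Lemma 5.1, it therefore suffices to reach $\mu=\mu_t+O(w^4)$, since the remaining gauge transformations converge $w$-adically. We write $\alpha_{v,j}$ for the term of order $j$ in $\alpha_v$.

*Order one.* We may assume $\mu=\mu_0+\pi+O(w^2)$, with $\pi=w(\partial_t\wedge M+\partial_{t'}\wedge K)$. Then $f_v\cdot\pi+\alpha_{v,1}\cdot\mu_0=0$. The first summand is skew and the second is symmetric, so both vanish. Since $f_v\cdot\pi=-(v,t')\,wM\wedge K$, we get $t'=0$. By Lemma 5.1,
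$$
\alpha_{v,1}=w\big((b,v)K+(\gamma,v)M\big)\qquad\text{for some }b,\gamma\in V.
$$

*Order two.* We may now assume $\mu=\mu_t+\pi'+O(w^3)$, with
$$
\pi'=w^2\big(\omega+\partial_\tau\wedge(pK+qM)\big),\qquad\omega\in\Lambda^2V,\quad p,q\in\mathbb C.
$$
The skew part of $\mu$ is $\pi_t+\pi'+O(w^3)$. It is killed by $\tilde f_v$ and $\tilde F$, so
$$
f_v\cdot\pi'+\alpha_{v,1}\cdot\pi_t=0,\qquad F\cdot\pi'+\alpha_{z,1}\cdot\pi_t=0 .
$$
By (2.1), $f_v\cdot\omega=\partial_{\Omega v}\wedge M$, where $\Omega$ is the skew endomorphism of $V$ corresponding to $\omega$. The first equation thus reads
$$
\partial_{\Omega v-qv+(b,v)t}\wedge M-p\,\partial_v\wedge K=0 .
$$
Setting $\tau=z=0$ in the coefficients of the second gives $\big(q+(b,t)\big)K\wedge M=0$. Hence $p=0$, $q=-(b,t)$, and
$$
\Omega v+(b,t)v+(b,v)t=0\qquad\text{for all }v .
$$
Taking the trace gives $(n+1)(b,t)=0$. So $v\mapsto(b,v)t$ is skew of rank at most one, and is therefore zero. We conclude that $\pi'=0$, and that $b=0$ or $t=0$.

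*Order three.* We may now assume $\mu=\mu_t+\pi''+O(w^4)$, with $\pi''=w^3\partial_\tau\wedge\partial_y$ for some $y\in V$. Since $b=0$ or $t=0$, the field $\alpha_{v,1}$ commutes with $w\partial_t$ and so kills $\mu_t$. The equation $\tilde f_v\cdot\mu=0$ in order two then says that $\alpha_{v,2}$ kills $\mu_0$. Thus $\alpha_{v,2}$ is $w^2$ times a derivative in $z$, and it too kills $\mu_t$.

The skew part of the equation in order three is now $f_v\cdot\pi''=0$. The coefficient of $\partial_\tau\wedge M$ here is $-(v,y)w^3$, so $y=0$. ∎

### 5.2. The action

**Proposition 5.3.** *Every model is gauge equivalent to exactly one model with multiplication $\mu_t$ and*
$$
\begin{aligned}
\tilde f_v&=\big\langle(d,v)w^3,\ \ \tau v+w^2Av,\ \ (b,v)w^2;\ \ (v,z)\big\rangle,\\
\tilde F&=\big\langle\tau^2+(d,z)w^3+\varepsilon w^4,\ \ \tau z+w^2Az+w^3c,\ \ \tau w+(b,z)w^2;\ \ Q(z)+aw^2\big\rangle+\tfrac13Q(t)M^3w^2,
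\end{aligned}\tag{5.1}
$$
*where $b,c,d\in V$, $A\in\operatorname{End}V$, and $a,\varepsilon\in\mathbb C$. Operators of the form (5.1) kill $\mu_t$ if and only if*
$$
(b=0\ \text{ or }\ t=0),\qquad At=0,\qquad(d,t)=0.\tag{5.2}
$$

*Proof.* Take $\mu=\mu_t$. Conjugation by $\exp(w\partial_u)$ preserves $\mu_t$ and replaces the vector $\gamma$ above by $\gamma+u$. So we may assume $\gamma=0$. Write $\tilde F=F_t+\alpha_z+\beta'$. By Lemma 4.1, both $\alpha_v$ and $\alpha_z+\beta'$ kill $\mu_t$. We claim that both are vector fields commuting with $w\partial_t$.

Let $X$ be the lowest term of $\alpha_v$. It kills $\mu_0$, so it is a vector field by Lemma 5.1. It also kills the lowest skew term $\pi_t$, so $[X,w\partial_t]\wedge M=0$. The coefficient of $M$ in $X$ does not depend on $z$. Hence $[X,w\partial_t]$ has no $M$-term, and it must vanish. Thus $X$ kills $\mu_t$, and we may subtract it and repeat.

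It follows that $\alpha_z$ is a vector field. It has no $M$-term because $\gamma=0$. The same argument therefore applies to $\alpha_z+\beta'$, which proves the claim.

Counting degrees, we find
$$
\alpha_v=(b,v)wK+w^2\partial_{Av}+(d,v)w^3\partial_\tau,\qquad
\beta'=w^2(sK+aM)+w^3\partial_c+\varepsilon w^4\partial_\tau .
$$
Conjugation by $\exp(\rho w^2\partial_\tau)$ preserves $\mu_t$ and $\gamma$, and it replaces $s$ by $s+\rho$. So we may take $s=0$, which gives (5.1). The condition that $\alpha_v$ and $\alpha_z+\beta'$ commute with $w\partial_t$ is then (5.2).

Finally, suppose a gauge transformation $U\ne1$ relates two such models. It preserves $\mu_t$, so the lowest term of $U-1$ kills $\mu_0$. By Lemma 5.1, this term is $w\partial_u$ or $\rho w^2\partial_\tau$. The first changes $\gamma$ and the second changes $s$, a contradiction. ∎

## 6. Classification of Rankin-Cohen products

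### 6.1. Arbitrary lattice index

**Theorem 6.1.** *Rankin-Cohen products correspond bijectively to the following tuples $(t,b,A,a)$, where $t,b\in V$, $a\in\mathbb C$, and $A$ is a symmetric endomorphism of $V$:*

- *(I) $t\ne0$, $b=0$, $A^2=0$, and $At=0$;*
- *(II) $t=b=0$, and $A^2$ is a scalar;*
- *(III) $t=0$, $b\ne0$, $A=\sigma\big((b,b)+b\otimes b\big)$, and $a=-\sigma^2Q(b)$ for some $\sigma\in\mathbb C$.*

*The product is noncommutative exactly in case (I). The tuple $(t,0,0,a)$ gives $*_{t,a}$.*

*Proof.* By Corollary 3.3 and Proposition 5.3, we must decide when the operators (5.1) commute, subject to (5.2). Since $[\tilde f_u,\tilde f_v]=[\partial_u,[\tilde F,\tilde f_v]]$, it suffices to consider $[\tilde F,\tilde f_v]$. The term $\frac13Q(t)M^3w^2$ does not contribute, because $t=0$ or $b=0$. So the commutator is a vector field. Its components are
$$
\begin{aligned}
M:&\quad w^2\big((v,Az)-(Av,z)\big)+w^3(c-2ab,\,v),\\
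w:&\quad-w^4\big((d,v)+(b,Av)\big),\\
z:&\quad w^3\big((d,z)v-(d,v)z+2(b,z)Av-2(b,v)Az\big)+w^4\big(\varepsilon v-A^2v-3(b,v)c\big),\\
\tau:&\quad3w^4\big((d,v)(b,z)-(b,v)(d,z)\big)-w^5\big((d,Av)+4\varepsilon(b,v)\big).
\end{aligned}
$$
The first two vanish exactly when $A$ is symmetric, $c=2ab$, and $d=-Ab$. The last two then vanish exactly when

1. $2(b,z)Av-(Ab,z)v$ is symmetric in $v$ and $z$;
2. $A^2+6a\,b\otimes b=\varepsilon$;
3. $Ab$ and $b$ are linearly dependent;
4. $A^2b=4\varepsilon b$.

In particular, $c$, $d$, and $\varepsilon$ are determined by $b$, $A$, and $a$.

If $b=0$, these conditions reduce to $A^2=\varepsilon$. For $t=0$ this is case (II). For $t\ne0$, the condition $At=0$ forces $\varepsilon=0$, and we obtain case (I).

If $b\ne0$, then $t=0$, and $Ab=\rho b$ for some $\rho$ by (3). Condition (1) becomes
$$
(b,z)(2A-\rho)v=(b,v)(2A-\rho)z .
$$
So the symmetric map $2A-\rho$ vanishes on $b^\perp$, and $A=\frac\rho2+\sigma\,b\otimes b$ for some $\sigma$. Applying this to $b$ gives $\rho=2\sigma(b,b)$. Now (4) gives $\varepsilon=\sigma^2(b,b)^2$, and (2) gives $6a=-3\sigma^2(b,b)$. This is case (III). Conversely, these values satisfy (1)–(4).

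Each product is isomorphic to $\mu_t$, so it is commutative exactly when $t=0$. ∎

### 6.2. Canonical brackets

**Corollary 6.2.**

1. *If $n=1$, then in an orthonormal coordinate the Rankin-Cohen products are the points of*
$$
\{(t,b,A,a)\in\mathbb C^4:\ tb=tA=b(A^2+8ab^2)=0\},
$$
*a union of two planes and a Whitney umbrella. The noncommutative ones are the $*_{t,a}$ with $t\ne0$.*
2. *For any $n$, the noncommutative Rankin-Cohen products with real coefficients are the $*_{t,a}$ with $0\ne t\in L\otimes\mathbb R$ and $a\in\mathbb R$.*

*Proof.* For $n=1$, case (III) reads $A=2\sigma b^2$ and $a=-\frac12\sigma^2b^2$, which gives (1). For (2), conjugating the coefficients of a product conjugates its tuple. So a product is real exactly when its tuple is real. A real symmetric $A$ with $A^2=0$ vanishes. ∎

**Corollary 6.3.** *For classical Jacobi forms, there is exactly one Rankin-Cohen product with*
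$$
[\phi,\phi']_1=m'\phi_z\phi'-m\phi\phi'_z\qquad\text{and}\qquad[U_l\phi,U_l\phi']_\nu=l^{3\nu}\,U_l[\phi,\phi']_\nu\quad\text{for all }l\ge1,\ \nu\ge0,
$$
*namely $*_{1,0}$.*

*Proof.* By Corollary 6.2, the first condition leaves only the products $*_{1,a}$. The operator $U_l$ multiplies the index by $l^2$. Moving it past $P_r$ and $\mathbb L_m$ produces the factors $l^{3r}$ and $l^2$, respectively. Also $h(l^2m)=l^4(m^2/3+a/l^4)$.

Hence the bracket $[U_l\phi,U_l\phi']_\nu$ with parameter $a$ equals $l^{3\nu}U_l[\phi,\phi']_\nu$ with parameter $a/l^4$. Distinct parameters give distinct products, so the second condition holds exactly when $a=0$. ∎

## 7. Pseudodifferential operators and shifted associativity

In this section $n=1$ and $z$ is an orthonormal coordinate. We write $f$ for $f_{e_1}$.

### 7.1. Shifted products

A *shifted Rankin-Cohen product* is a family $(*_y)_{y\in\mathbb Z}$ of sums of Rankin-Cohen brackets, each beginning with $\mu_0$, such that
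$$
(\Phi*_y\Phi')*_{y+m'}\Phi''=\Phi*_y(\Phi'*_{y+m'}\Phi'')\qquad\text{for }\Phi'\in\mathcal A_{m'} .
$$
For integers $x<y$, let $\mathcal A_{xy}$ be a copy of $\mathcal A_{y-x}$. The law says that the maps $*_y:\mathcal A_{xy}\times\mathcal A_{yy'}\to\mathcal A_{xy'}$ form an associative composition.

We now let the coefficients of constant operators depend on these labels as well. Section 3 holds without change, since Theorem 3.2 treats one $\mathcal A_{xy}$ at a time.

Write $\pi\equiv\pi'$ if $\pi-\pi'=u\cdot\mu_0$ for some constant $u$. For example, $2w^jX\otimes Y\equiv w^jX\wedge Y$ for $X,Y\in\mathfrak a$, as one sees by taking $u=w^jXY$. Let $\mathfrak a'$ be the span of $K,\partial_z,\partial_\tau$. The following variant of Lemma 5.1 is also proved in Appendix A.

**Lemma 7.1.** *In the shifted setting, the constant operators of pure order $j$ that kill $\mu_0$ have the form $w^j\big(X+r(x)-r(y)\big)$, with $X\in\mathfrak a'$ and $r:\mathbb Z\to\mathbb C$. Lemma 5.1(2) holds with $\pi\in\Lambda^2\mathfrak a'$. For such $\pi$, the relation $w^j\pi\equiv0$ implies $\pi=0$.*

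### 7.2. The pseudodifferential models

Identify $\phi w^k$ with the pseudodifferential operator $\phi\,\boldsymbol\partial^{-k}$ in $z$. Composition then gives the deformation
$$
\mu_\Psi(\phi w^k,\phi'w^{k'})=\sum_{r\ge0}\binom{-k}r\,\phi\,\partial_z^r\phi'\ w^{k+k'+r},
$$
whose term of order one is $\mu_{\Psi,1}=-wK\otimes\partial_z$.

For a family of pseudodifferential operators $P_x$, define $\operatorname{ad}(P)\psi=P_x\psi-\psi P_y$ on $\mathcal A_{xy}$. Given $\mathbf t\in\mathbb C$ and functions $\gamma,a:\mathbb Z\to\mathbb C$, put $\xi=x+\mathbf t$ and
$$
\begin{aligned}
\tilde f&=\operatorname{ad}(P),&P_x&=\tau\boldsymbol\partial-\xi z+\gamma(x)\boldsymbol\partial^{-1},\\
\tilde F&=\tau^2\partial_\tau+\operatorname{ad}(R),&R_x&=\tau z\boldsymbol\partial-\tfrac12\xi z^2+\gamma(x)z\boldsymbol\partial^{-1}+a(x)\boldsymbol\partial^{-2}.
\end{aligned}\tag{7.1}
$$
These operators kill $\mu_\Psi$. We have $\operatorname{ad}(\boldsymbol\partial)=\partial_z$, $\operatorname{ad}(z)=wK$, and $\operatorname{ad}(z\boldsymbol\partial)=z\partial_z+K$. It follows that $\tilde f$ and $\tilde F$ agree with $f$ and $F$ in order zero and satisfy (2.1).

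**Theorem 7.2.** *Every shifted Rankin-Cohen product satisfies exactly one of the following.*

1. *It has a model with multiplication $\mu_0$.*
2. *After rescaling, it has a model with multiplication $\mu_\Psi$ and action (7.1), where*
$$
\gamma(x)^2+(x+\mathbf t)\big(\gamma(x)+2a(x)\big)=0\qquad\text{for all }x\in\mathbb Z.\tag{7.2}
$$

*Conversely, every solution of (7.2) defines a shifted Rankin-Cohen product.*

*Proof.* By Lemma 7.1, the term of order one is congruent to a unique multiple of $\mu_{\Psi,1}$, and this multiple is gauge invariant. After rescaling and a gauge transformation, we have $\mu=\mu^\circ+O(w^2)$, where $\mu^\circ$ is exactly one of $\mu_0$ and $\mu_\Psi$. We first show that we can reach $\mu=\mu^\circ$.

*Order two.* We may assume $\mu=\mu^\circ+p\,w^2\partial_\tau\wedge K+O(w^3)$. Let $f^\circ$ be $f$ if $\mu^\circ=\mu_0$, and $\operatorname{ad}(\tau\boldsymbol\partial-xz)$ if $\mu^\circ=\mu_\Psi$. Then $f^\circ$ kills $\mu^\circ$.

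The term of order one in $\tilde f-f^\circ$ kills $\mu_0$, so it equals $w\big(bK+r(x)-r(y)\big)$. Add this operator to $f^\circ$ in the first case, and add $\operatorname{ad}(bz+r\boldsymbol\partial^{-1})$ in the second. Then $f^\circ$ still kills $\mu^\circ$, and $\tilde f-f^\circ=O(w^2)$ is constant. Comparing $\tilde f\cdot\mu=0$ with $f^\circ\cdot\mu^\circ=0$ in order two gives $p\,w^2\partial_z\wedge K\equiv0$. So $p=0$.

*Order three.* We may assume $\mu=\mu^\circ+q\,w^3\partial_\tau\wedge\partial_z+O(w^4)$. If $\mu^\circ=\mu_0$, set $\tau=z=0$ in the coefficients of the equation $\tilde F\cdot\mu=0$ in order three. This gives $q\,w^3K\wedge\partial_z\equiv0$, so $q=0$. If $\mu^\circ=\mu_\Psi$, we use the formulas
$$
w^j\partial_\tau\cdot\mu_{\Psi,1}=j\,w^{j+1}\partial_\tau\otimes\partial_z,\qquad w^2K\cdot\mu_{\Psi,1}=w^3K\otimes\partial_z.\tag{7.3}
$$
Conjugation by $\exp(\rho w^2\partial_\tau)$ leaves the terms of $\mu$ of order at most two unchanged, and by (7.3) it changes $q$ by $\rho$. So we may again take $q=0$. As before, higher orders present no obstruction, and we reach $\mu=\mu^\circ$.

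*The action.* Let $\mu=\mu_\Psi$. The lowest term $X$ of a constant operator killing $\mu_\Psi$ kills $\mu_0$ and satisfies $X\cdot\mu_{\Psi,1}\equiv0$. By (7.3), $X$ is not a nonzero multiple of $w^3\partial_\tau$, $w^4\partial_\tau$, or $w^2K$.

The other operators of degree $d\in\{1,2\}$ listed in Lemma 7.1 do occur as lowest terms. Indeed, $wK=\operatorname{ad}(z)$. The operator $\operatorname{ad}(r\boldsymbol\partial^{-d})$ begins with $w^d(r(x)-r(y))$, and $\operatorname{ad}(\boldsymbol\partial^{-d})$ begins with $-d\,w^{d+1}\partial_z$.

Subtracting these successively, we see that the constant operators killing $\mu_\Psi$ are $\operatorname{ad}(-\mathbf tz+\gamma\boldsymbol\partial^{-1})$ in degree one and $\operatorname{ad}(a\boldsymbol\partial^{-2})$ in degree two. The first statement shows that $\tilde f$ has the form (7.1). Then $\tilde F$ differs from the corresponding operator in (7.1) by a constant operator of degree two, so it has that form as well.

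Finally, the rule $[\boldsymbol\partial^j,z]=j\boldsymbol\partial^{j-1}$ gives
$$
[R_x,P_x]=-\tau^2\boldsymbol\partial+(\gamma^2+\xi\gamma+2\xi a)\,\boldsymbol\partial^{-3}.
$$
So $[\tilde F,\tilde f]=\operatorname{ad}(r\boldsymbol\partial^{-3})$ with $r=\gamma^2+\xi\gamma+2\xi a$. Vanishing in order three forces $r$ to be constant, and vanishing in order four then forces $r=0$. Thus the operators commute exactly when (7.2) holds. ∎

**Remark 7.3.** The solution $\gamma=a=0$ is the derivative of the slash action of [RS], with left and right indices $(-x-\mathbf t,\ y+\mathbf t)$. By uniqueness in Theorem 3.2, the product $*_y$ then consists of their brackets with parameter $y+\mathbf t$, up to rescaling.

If $\mathbf t\notin\mathbb Z$, every solution arises from their action on operators of complex order. To see this, write $\gamma=-\xi\lambda(x)$ and use $\boldsymbol\partial^\lambda z\boldsymbol\partial^{-\lambda}=z+\lambda\boldsymbol\partial^{-1}$. The map $\psi\mapsto\boldsymbol\partial^{-\lambda(x)}\psi\,\boldsymbol\partial^{\lambda(y)}$ then carries (7.1) to their action in weight $\lambda(y)-\lambda(x)$.

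**Remark 7.4.** For $\gamma=a=0$, the lift is $\Upsilon=1-\frac{(y+\mathbf t)k}m\,w\partial_z+O(w^2)$. So for fixed $y$,
$$
[\phi,\phi']_1-[\phi',\phi]_1=\frac{2(k+k')}{m+m'}\,\big(m'\phi_z\phi'-m\phi\phi'_z\big).
$$
By Proposition 5.2, the factor in front would be constant for an associative product. Hence no single $*_y$ is associative.

## 8. Siegel-Jacobi forms

### 8.1. The setting

In genus $g$, the variable $\tau$ is a symmetric $g\times g$ matrix and $z$ lies in $W=\mathbb C^g\otimes V$. Matrices act on the first factor of $W$. We replace $w$ by a $g\times g$ matrix $Y$ of variables, fix an integer $k_0\ge g+n/2$, and set
$$
\mathcal A_m^{\rm vec}=\det(Y)^{k_0}\,\mathcal O[[Y]].
$$
The Jacobi Lie algebra acts by $M$, by the derivatives $\partial_T$ in $\tau$ and $\partial_v$ in $z$, and by
$$
H_X=\langle X\tau+\tau X^{\top},Xz,XY;0\rangle,\quad f_v=\langle0,\tau v,0;(v,z)\rangle,\quad F_S=\langle\tau S\tau,\tau Sz,\tau SY;\tfrac12(z,Sz)\rangle,
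$$
where $S$ and $T$ are symmetric. Every polynomial representation $\rho$ of $\mathrm{GL}_g$ that is irreducible occurs in $\mathbb C[Y]$. So $\mathcal A^{\rm vec}$ contains the vector-valued forms of all weights $\det^{k_0}\otimes\rho$; compare [I]. Scalar forms lie in the subalgebra $\mathcal A$ of series in $w=\det Y$.

On either algebra, we consider operators that are differential operators in $(\tau,z)$ on each homogeneous component, and we measure order by the increase of the degree in $Y$. Deformations and gauge transformations are required to be equivariant for $\partial_T,\partial_v,M,H_X$. A deformed action changes only $f_v$ and $F_S$, by terms of positive order, and preserves all Lie algebra relations.

**Lemma 8.1.** *Theorem 3.2 and Corollary 3.3 hold for $\mathcal A^{\rm vec}$ and for $\mathcal A$.*

*Proof.* Let $E\subset\det(Y)^{k_0}\mathbb C[Y]$ be irreducible under the $H_X$, with highest weight $(k_1,\dots,k_g)$. It suffices to show that $\mathbb C[\tau,z]\otimes E$ is induced from $E$. The proof of Theorem 3.2 then applies with $E$ in place of $\mathbb Cw^k$.

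Let $e_i$ be an orthonormal basis of $W$. The operators $F_S-\frac1{2m}\sum_if_{e_i}f_{Se_i}$ preserve $\mathbb C[\tau]\otimes E$. They act there as in the $\mathfrak{sp}_{2g}$-module attached to Siegel modular forms of weight $(\kappa_i)=(k_i-\frac n2)$.

The generalized Verma module of this weight is irreducible, by the usual Casimir argument. A nonzero proper submodule would have a lowest type $(\kappa_i+p_i)$, with all $p_i\ge0$ and not all zero, satisfying
$$
\sum_i(\kappa_i+p_i-i)^2=\sum_i(\kappa_i-i)^2 .
$$
This is impossible because $\kappa_i\ge g$. So this module embeds in $\mathbb C[\tau]\otimes E$, and comparing dimensions in each degree shows that the two are equal. The operators $f_v$ supply the polynomials in $z$, as before. ∎

### 8.2. Vector-valued forms

By a *bivector* we mean a combination of wedge products of $M$ and the derivatives in $\tau,z,Y$, with coefficients in $\mathcal O[Y,\det Y^{-1}]$.

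**Theorem 8.2.** *The covariant bivectors of positive order are $\pi_t=\partial_{Yt}\wedge M$ for $t\in W$. Each is the term of order one of a Rankin-Cohen product on $\mathcal A^{\rm vec}$.*

*Proof.* Let $\pi$ be covariant. By translation invariance, its coefficients depend only on $Y$. The operator $f_v$ commutes with these coefficients, with $M$, and with the derivatives $\partial_Y$. It satisfies $[f_v,\partial_T]=-\partial_{Tv}$ and $[f_v,\partial_u]=-(u,v)M$.

The components of $\pi$ of types $\partial_\tau\wedge\partial_\tau$, $\partial_\tau\wedge\partial_z$, $\partial_\tau\wedge\partial_Y$, and $\partial_z\wedge\partial_Y$ are the only ones that contribute to the components of $f_v\cdot\pi$ of types $\partial_z\wedge\partial_\tau$, $\partial_\tau\wedge M$, $\partial_z\wedge\partial_Y$, and $M\wedge\partial_Y$, respectively. As $v$ varies, each contribution determines its source. So these four components vanish.

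Components $\omega+\partial_T\wedge M$ with $\omega\in\Lambda^2W$ contribute $\partial_{(\Omega-T)v}\wedge M$. Since $\Omega$ is skew and $T$ is symmetric, both vanish. Components without derivatives in $\tau$ or $z$ have order zero. Hence $\pi=\partial_{u(Y)}\wedge M$, and equivariance under $\mathrm{GL}_g$ gives $u(Y)=Yu(1)$.

Conversely, for $t\in W$ put
$$
\mu_t(\Phi,\Psi)=\Phi(\tau,z+m'Yt,Y)\,\Psi(\tau,z-mYt,Y),\qquad\tilde F_S=F_S+\tfrac16(Yt,SYt)M^3 .
$$
The computation of Lemma 4.1 shows that $f_v$ and $\tilde F_S$ kill $\mu_t$. The added terms commute with all $f_v$, $\partial_v$, and $\partial_T$, and they transform like $F_S$ under the $H_X$. Moreover, $[F_S,(Yt,S'Yt)]=2(\tau SYt,S'Yt)$ is symmetric in $S$ and $S'$, so the $\tilde F_S$ commute.

We thus have a model, and Lemma 8.1 gives a Rankin-Cohen product. The lift has no term of order one, so the term of order one of the product is $\pi_t$. ∎

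### 8.3. Scalar forms

**Theorem 8.3.** *For $g\ge3$, the only Rankin-Cohen product on $\mathcal A$ is pointwise multiplication. For $g=2$, all Rankin-Cohen products on $\mathcal A$ are commutative, and they correspond bijectively to the skew endomorphisms $A$ of $V$ whose square is a scalar.*

*Proof.* Appendix A gives Lemma 5.1 in genus $g$, with $\mathfrak a$ spanned by $K,M,\partial_v,\partial_T$, and with $w^j\pi$ invariant under the $H_X$. Suppose $\mu=\mu_0+w^j\pi+O(w^{j+1})$. The skew part of $\tilde f_v\cdot\mu=0$ gives $f_v\cdot\pi=0$. By the proof of Theorem 8.2, $w^j\pi=\pi_t$ for some $t$. Since $g\ge2$, the vector $Yt$ is a function of $\det Y$ only if $t=0$. So every model is equivalent to one with $\mu=\mu_0$.

As in genus one, we then have $\tilde f_v=f_v+\alpha_v$ and $\tilde F_S=F_S+\alpha_{Sz}+\beta_S$. The terms of $\alpha_v$ and $\beta_S$ lie in the spaces $w^j\mathfrak a$ with $j\ge1$, and they depend $\mathrm{GL}_g$-equivariantly on $v$ and $S$.

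The $f_v$ span representations of highest weight $(1,0,\dots,0)$, and the $F_S$ span one of highest weight $(2,0,\dots,0)$. The highest weights in $w^j\mathfrak a$ are $(j,\dots,j,j-i)$ for $i=0,1,2$. None of these is zero, so no nontrivial gauge transformation preserves $\mu_0$. For $g\ge3$, none matches $f_v$ or $F_S$, so the action is undeformed.

For $g=2$, the only matches are $i=j=1$ and $i=j=2$. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $XJ+JX^\top=\operatorname{tr}(X)J$ for all $X$. In the coordinates $(\tau,z,w)$, the equivariant choices are
$$
\tilde f_v=\langle0,\mathcal Tv,0;(v,z)\rangle,\qquad
\tilde F_S=\big\langle\tau S\tau+\varepsilon w^2JSJ,\ \mathcal TSz,\ \operatorname{tr}(\tau S)w;\ \tfrac12(z,Sz)\big\rangle,
$$
where $\mathcal T=\tau\otimes1+wJ\otimes A$, with $A\in\operatorname{End}V$ and $\varepsilon\in\mathbb C$.

The $\tilde f_v$ commute exactly when $\mathcal T$ is symmetric, that is, when $A$ is skew. In that case they commute with $\tilde F_S$ exactly when $\tilde F_S(\mathcal T)=\mathcal TS\mathcal T$. By the identity for $J$, this means $A^2=\varepsilon$.

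It remains to check that the $\tilde F_S$ then commute. This is clear if $A=0$. In general, the expressions $\tilde F_S(\mathcal TS'\mathcal T)$, $\tilde F_S(\mathcal TS'z)$, and $(\mathcal TSz,S'z)$ are symmetric in $S$ and $S'$. So $[\tilde F_S,\tilde F_{S'}]$ annihilates $\mathcal T$ and $z$ and has no $M$-term. If $A\ne0$, then $\tau$ and $w$ are linear functions of $\mathcal T$, so the commutator vanishes. Lemma 8.1 completes the proof. ∎

## Appendix A. Hochschild cohomology of constant operators

*Proof of Lemmas 5.1 and 7.1.* Let a variable $\eta$ record the index. Let $I$ be the span of the elements $p(\tau,z)w^k\eta^m$ with $p$ a polynomial, $k\ge k_0$, and $m\ge1$. Set $R=\mathbb C\oplus I$. Let $\chi:R\to\mathbb C$ be evaluation at $\tau=z=0$ and $w=\eta=1$.

A constant $r$-linear operator $P$ of pure order $j$ is determined by the functional $\chi\circ P$ on $I^{\otimes r}$. Give $z$ weight $1$ and $\tau$ weight $2$. Then every functional supported in a single total weight arises from exactly one such $P$. Under this identification, the Hochschild differential $\delta$ for $\mu_0$ becomes the differential of the normalized bar complex computing $\operatorname{Ext}_R(\mathbb C_\chi,\mathbb C_\chi)$. This complex is the product of its weight components.

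The monomials $w^k\eta^m$ act invertibly on $\mathbb C_\chi$. By flat base change, we may therefore replace $R$ by its localization $\mathbb C[\tau,z,w^{\pm1},\eta^{\pm1}]$. The tangent space of this ring at $\chi$ is $\mathfrak a$. The Koszul resolution now gives
$$
\operatorname{Ext}_R^\bullet(\mathbb C_\chi,\mathbb C_\chi)=\Lambda^\bullet\mathfrak a,
$$
with multiplication given by the cup product. There are no nonzero $1$-coboundaries, so Lemma 5.1(1) follows.

If $\mu'=\mu+O(w^j)$, associativity shows that the term of order $j$ in $\mu'-\mu$ is a $2$-cocycle. It therefore equals $w^j\pi+\delta u$, where $\pi\in\Lambda^2\mathfrak a$ and $u$ are homogeneous of the same weight as the cocycle. Conjugation by $1+u$ changes this term by $u\cdot\mu_0=-\delta u$. This proves Lemma 5.1(2).

The same proof applies to scalar forms in genus $g$. There we average $u$ and $\pi$ over $\mathrm{SU}(g)$ to make them equivariant. This is possible because the operators of fixed weight form a finite-dimensional space for each $(k,m)$.

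In the shifted setting, a cochain also depends on the first label $x$. The complex then computes $\operatorname{Ext}_R(\mathbb C_\chi,N)$, where $N$ is the space of functions $\mathbb Z\to\mathbb C$. Here $\eta$ acts on $N$ by the shift, and the other variables act through $\chi$. We may localize as before.

In the Koszul complex, $\eta-1$ acts surjectively on $N$ with kernel the constants, and all other generators act by zero. So the cohomology is $\Lambda^\bullet\mathfrak a'$, represented by the same cocycles as above. The $1$-coboundaries are the operators $w^j(r(x)-r(y))$. This proves Lemma 7.1. ∎
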